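# The transition temperature for Bell correlations in an infinite-range spin system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine up to which temperature Bell correlations can be observed in $N$ spins with an infinite-range antiferromagnetic Ising coupling $J$ and a transverse field $B_x$. The known bound, due to Fadel and Tura, is independent of $N$. We prove that the transition takes place at $T_c=(NJB_x^2/16\kappa_c^2)^{1/3}$, where $\kappa_c\tanh\kappa_c=3$. Below $T_c$, the thermal state violates a Bell inequality that can be tested in a number of rounds independent of $N$. Above $T_c$, the statistics of arbitrary local measurements are reproduced by a local hidden variable model, up to an error exponentially small in a power of $N$. Hence no other Bell test with polynomially many rounds can raise this temperature, even by a constant factor.

## 1 Introduction

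Measurements on separated parts of a quantum system can produce correlations that no local hidden variable model (LHVM) explains [1, 2]. A basic question in many-body physics is whether such correlations are present at thermal equilibrium, and how much heat they tolerate.

Bell inequalities built from symmetric one- and two-body correlators [3] have made this question accessible, and have revealed Bell correlations in spin-squeezed atomic ensembles [4, 5]. Wagner *et al.* [6] extended them to many settings. Their inequalities detect states whose squeezing parameter is below $1/3$ [7], and testing the associated witness takes a number of rounds linear in the number of spins. Further families were found in Refs. [8, 9].

Fadel and Tura [10] studied an infinite-range Ising Hamiltonian that coincides with the Bell operator of one two-setting inequality. They found a violation up to $T=1/\log 3\approx0.91$, and left open the search for a better lower bound and for an upper bound on the transition temperature. Later works considered Heisenberg antiferromagnets [11], fully connected spins near a quantum critical point [12], and Ising evolutions of thermal product states [13]. These certify nonlocality through particular inequalities. In the opposite direction, Gibbs states are separable at high enough temperature [14, 15]. The bound of Ref. [15] is proportional to the total interaction strength per spin, which here is of order $N$. To our knowledge, the known bounds for this model therefore differ by a factor of order $N$.

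In this work, we locate the transition, including its leading constant. For the parameters of Ref. [10], the value $0.91$ is replaced by $T_c\approx0.3456\,N^{1/3}$. We show that this value is optimal among all Bell tests of polynomial length, with any number of settings and outcomes and with generalized measurements. The precise statement is in Sec. 5.

Our lower bound combines the inequalities of Ref. [6], which were suggested for this purpose in Ref. [10], with the method of Gaussian domination of Dyson, Lieb and Simon [16]. The main new ingredient is the LHVM behind the upper bound. It uses a Hubbard–Stratonovich transformation [17] and the Blackwell–Strassen comparison theorem [18], applied to a quantum Lorenz curve [19]. The same kind of curve underlies the integral formulas for quantum divergences of Ref. [20].

## 2 Spin model

We consider $N$ spins $1/2$ with the Hamiltonian of Ref. [10],

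$$H_0=\sum_{i}\big(B_xs_x^{(i)}+B_zs_z^{(i)}\big)+J\sum_{i<j}s_z^{(i)}s_z^{(j)}, \tag{1}$$

where $B_x<0$, $J>0$ and $B_z\in\mathbb R$ do not depend on $N$. With $X=\sum_i\sigma_x^{(i)}$ and $Z=\sum_i\sigma_z^{(i)}$, the state at temperature $T>0$ is proportional to $e^{-K}$, where

$$K=-hX+\frac g2(Z+z_0)^2,\qquad h=\frac{|B_x|}{2T},\quad g=\frac{J}{4T},\quad z_0=\frac{2B_z}{J}. \tag{2}$$

The transition will be controlled by the parameter

$$\kappa=h\sqrt{Ng}=\left(\frac{NJB_x^2}{16\,T^3}\right)^{1/2}. \tag{3}$$

We decouple the spins exactly. Let $W_\tau$, $0\le\tau\le1$, be a standard Brownian motion. We apply the Trotter formula to $e^{-K}$, and write each factor $e^{-g(Z+z_0)^2/2n}$ as the average of $e^{i\sqrt g\,\Delta W(Z+z_0)}$ over an increment $\Delta W$ of variance $1/n$. Passing to the interaction picture gives

$$e^{-K}=\mathbb E\big[e^{i\sqrt g z_0W_1}\,U^{\otimes N}\big], \tag{4}$$

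$$U=e^{i\sqrt gW_1\sigma_z/2}\;V\big[\sqrt g(2W-W_1)\big]\;e^{i\sqrt gW_1\sigma_z/2},$$

where $V$ is the time-ordered exponential

$$V[\varphi]=\mathcal T\exp\int_0^1h\,(\cos\varphi_\tau\,\sigma_x+\sin\varphi_\tau\,\sigma_y)\,d\tau .$$

For real $\varphi$ we have $V_{22}=V_{11}^*$, $V_{21}=V_{12}^*$ and $\det V=1$. The Dyson series also gives $\|V\|\le e^h$ and $|V_{12}|\le\sinh h$. Therefore

$$\operatorname{tr}U\in\mathbb R,\qquad\|U\|_1\le2\cosh h,\qquad|\operatorname{tr}\sigma_xU|\le2\sinh h. \tag{5}$$

## 3 Partition function

In this section we bound the polarization and the squeezing parameter,

$$C=\frac{\langle X\rangle}{N},\qquad\xi^2=\frac{\langle Z^2\rangle}{NC^2}.$$

Let $\mathcal Z_n(y)$ be the partition function of Eq. (2) for $n$ spins, with $y$ in place of $z_0$. We write $\mathcal Z=\mathcal Z_N(z_0)$ and $\mathcal Z_n^*=\mathbb E|\operatorname{tr}U|^n$.

The Peierls–Bogoliubov inequality $\operatorname{tr}e^{-K-K'}\ge e^{-\langle K'\rangle}\operatorname{tr}e^{-K}$ yields

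$$\mathcal Z_n(y)\ge e^{-gy^2/2}\mathcal Z_n(0),\qquad e^{-g/2}\le\frac{\mathcal Z_{n+1}(0)}{2\cosh h\;\mathcal Z_n(0)}\le e^{g/2}. \tag{6}$$

The first bound uses $\langle Z\rangle=0$ at $y=0$. For the other two, we switch on or off the coupling $g\,\sigma_z^{(n+1)}\sum_{i\le n}\sigma_z^{(i)}+g/2$. Its mean is $g/2$ in the uncoupled state. In the coupled state it is $g\langle Z^2\rangle/(n+1)-g/2\ge-g/2$, by permutation symmetry.

Since $\operatorname{tr}U$ is real, $\mathcal Z_n^*=\mathcal Z_n(0)$ for even $n$. For odd $n$, the Cauchy–Schwarz inequality gives $(\mathcal Z_n^*)^2\le\mathcal Z_{n-1}(0)\mathcal Z_{n+1}(0)$. With Eqs. (4) and (6) we obtain, for all $n$ and $y$,

$$\mathcal Z_n(y)\le\mathcal Z_n^*\le e^{g/2}\mathcal Z_n(0),\qquad\mathcal Z_N^*\le e^{g(1+z_0^2)/2}\mathcal Z. \tag{7}$$

We now use the Duhamel product $(A,B)=\mathcal Z^{-1}\int_0^1\operatorname{tr}(e^{-\tau K}Ae^{-(1-\tau)K}B)\,d\tau$. It satisfies $([K,B],A)=\langle[A,B]\rangle$, and $(A,A)\le\langle A^2\rangle$ for Hermitian $A$. The Falk–Bruch inequality [21], in the form given in Sec. 3 of Ref. [16], states that

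$$(A,A)\le r,\quad\langle[A,[K,A]]\rangle\le4r'\quad\Longrightarrow\quad\langle A^2\rangle\le\sqrt{rr'}\,\coth\sqrt{r'/r}. \tag{8}$$

We first take $A=\sigma_y^{(1)}$. From $[K,\sigma_z^{(1)}]=2ihA$ we get $(A,A)=C/h$, and so $C\le h$. The double commutator has mean

$$4hC+4g-\frac{4g}{N}\langle Z(Z+z_0)\rangle\le4r',\qquad r'=h^2+g+\frac{gz_0^2}{4N}.$$

Since $(s\coth s)^2\le1+s^2$, Eq. (8) with $r=C/h\le1$ gives $1\le r^2+rr'\le r(1+r')$. Thus

$$\frac{h}{1+h^2+g+gz_0^2/4N}\le C\le h. \tag{9}$$

Next we take $A=Z+z_0$. Expanding $\mathcal Z$ in powers of $hX$ in the $\sigma_z$ basis defines a probability measure on closed paths. Under this measure, the time average $\bar A$ of $A$ has second moment $(A,A)$, and

$$\frac{\mathcal Z_N(z_0+y)+\mathcal Z_N(z_0-y)}{2\mathcal Z}=e^{-gy^2/2}\,\mathbb E\cosh(gy\bar A).$$

By Eq. (7) and $\cosh s\ge1+s^2/2$, for every $y>0$,

$$(A,A)\le R:=\frac{2}{g^2y^2}\Big(e^{g(1+z_0^2+y^2)/2}-1\Big).$$

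The double commutator has mean $4hNC\le4Nh^2$. Therefore

$$\langle(Z+z_0)^2\rangle\le h\sqrt{NR}\,\coth\!\big(h\sqrt{N/R}\big). \tag{10}$$

As $R\ge1/g$, the right-hand side is at most $R\,\kappa\coth\kappa$. For $T$ above any fixed $T_0>0$, the choice $y^2=g^{-1/2}$ gives $gR=1+O(T^{-1/2})$, while Eq. (9) gives $h/C=1+O(T^{-1})$. We conclude that

$$\xi^2\le\big(1+O(T^{-1/2})\big)\frac{\coth\kappa}{\kappa}\qquad(T\ge T_0), \tag{11}$$

uniformly in $N$. Moreover, Eqs. (4) and (5) give $\langle\sigma_x^{(1)}\sigma_x^{(2)}\rangle\le4\sinh^2h\;\mathcal Z^*_{N-2}/\mathcal Z$. With Eqs. (6) and (7), this implies

$$\langle X^2\rangle\le N+N^2h^2e^{g(3+z_0^2)/2}. \tag{12}$$

At low temperature a variational bound suffices. Up to a constant, $H_0$ equals

$$H'=\frac J8(Z+z_0)^2+\frac{|B_x|}2(N-X)\succeq0 .$$

The uniform superposition of the $n=\lceil N^{1/3}\rceil$ Dicke states closest to $Z=0$ has $|Z|\le n+1$ and $\langle X\rangle\ge(1-1/n)(N-2n)$. The Gibbs variational principle then gives $\langle H'\rangle\le TN\log2+O(N^{2/3})$. Hence we can fix $T_0>0$ such that, for large $N$,

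$$C\ge\tfrac12,\qquad\xi^2\le\tfrac1{30}\qquad(T\le T_0). \tag{13}$$

## 4 Bell inequality

Each of $N$ observers holds one spin and chooses among finitely many measurements, each described by a POVM with finitely many outcomes. We denote by $P(\mathbf a|\mathbf x)$ the probability of outcomes $\mathbf a$ given settings $\mathbf x$. To treat all Bell inequalities at once, we define

$$D_N(T)=\sup_{\text{measurements}}\ \min_{P'\text{ local}}\ \max_{\mathbf x}\ \frac12\sum_{\mathbf a}\big|P(\mathbf a|\mathbf x)-P'(\mathbf a|\mathbf x)\big|. \tag{14}$$

Every experiment of $n$ rounds on copies of the thermal state can be imitated by an LHVM within total variation distance $nD_N(T)$.

To bound $D_N$ from below, we use $m$ settings with outcomes $\pm1$. We set

$$u_k=\frac{2k-m-1}{m},\qquad\nu=\frac1m\sum_{k=1}^mu_k^2=\frac{1-m^{-2}}3 .$$

Let $\mathcal S_k$ be the sum of the outcomes when all observers use setting $k$. Let $\mathcal A$ be that sum when they choose their settings independently and uniformly.

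Consider a deterministic strategy in which observer $i$ answers $a_{ik}$ to setting $k$, with average $\bar a_i$ over the settings. If $j$ of these answers are $+1$, then

$$1-\bar a_i^2=\frac{4j(m-j)}{m^2}\ge\frac2m\sum_ku_ka_{ik}. \tag{15}$$

Summed over $i$, the left-hand side is the variance of $\mathcal A$. Every LHVM thus satisfies

$$\langle\mathcal A^2\rangle\ge\frac2m\sum_ku_k\langle\mathcal S_k\rangle, \tag{16}$$

which is the two-body inequality of Ref. [6].

The variables in Ineq. (16) have ranges that grow with $N$, so we derive a bounded version. For a deterministic strategy and real $t$, Eq. (15) gives

$$|\langle e^{it\mathcal A}\rangle|=\prod_i\big[1-(1-\bar a_i^2)\sin^2t\big]^{1/2}\le\min\{1,e^{-\bar v}\},$$

where $\bar v$ is the average of the $m$ numbers $v_k=u_k\mathcal S_k\sin^2t$. Let $F(v)=\min\{1-v+v^2/2,\ m\}$, which is positive. If some $F(v_k)$ equals $m$, the average of the $F(v_k)$ is at least $1$. Otherwise, by convexity, it is at least $1-\bar v+\bar v^2/2\ge\min\{1,e^{-\bar v}\}$. We arrive at the Bell inequality

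$$\langle\cos t\mathcal A\rangle\le\frac1m\sum_k\big\langle F(u_k\mathcal S_k\sin^2t)\big\rangle. \tag{17}$$

We now measure $\cos\vartheta_k\,\sigma_z+\sin\vartheta_k\,\sigma_x$, with $\sin\vartheta_k=Cu_k$ and $\cos\vartheta_k\ge0$. Let $\bar c$ be the average of the cosines. They lie in $[1-C^2,1]$, so $1-\bar c^2\le\nu C^2+C^4/4$. Using the antisymmetry of $u_k$, we find

$$\frac1m\sum_ku_k\langle\mathcal S_k\rangle=\nu NC^2,\qquad\langle\mathcal A^2\rangle=N(1-\bar c^2)+\bar c^2\langle Z^2\rangle\le NC^2\Big(\nu+\frac{C^2}4+\xi^2\Big).$$

Inequality (16) is therefore violated whenever, for some $\eta>0$,

$$\xi^2+C^2/4\le\nu-\eta. \tag{18}$$

Suppose in addition that

$$NC^2\ge1,\qquad\langle X^2\rangle\le c_1N^2C^2 . \tag{19}$$

Then $\langle\mathcal S_k^2\rangle\le2\langle Z^2\rangle+2C^2\langle X^2\rangle\le2(1+c_1)N^2C^4$. Take $t^2=s/(NC^2)$. The left-hand side of Ineq. (17) is at least $1-\nu s+\eta s/2$. Since $t^2-t^4/3\le\sin^2t\le t^2$, the right-hand side is at most $1-\nu s+(2+c_1)s^2$. For $s=\eta/(8+4c_1)$, the violation is at least $\eta^2/(32+16c_1)$.

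Changing each distribution $P(\cdot|\mathbf x)$ by $\delta$ in total variation changes this violation by at most $(m+2)\delta$. Hence

$$D_N(T)\ge\frac{\eta^2}{16(2+c_1)(m+2)}. \tag{20}$$

## 5 Nonlocality *versus* temperature

Let $\kappa_c\approx3.0145$ be the positive solution of $\kappa\tanh\kappa=3$, and define

$$T_c=\left(\frac{NJB_x^2}{16\,\kappa_c^2}\right)^{1/3}. \tag{21}$$

**Main result.** *For every $\epsilon\in(0,1)$ there are constants $\delta,c>0$ and $m$, depending only on $\epsilon$, $B_x$, $B_z$ and $J$, such that the following holds for all sufficiently large $N$.*

1. *If $T\le(1-\epsilon)T_c$, the thermal state violates the $m$-setting inequalities (16) and (17), and $D_N(T)\ge\delta$.*
2. *If $T\ge(1+\epsilon)T_c$, then $D_N(T)\le\exp(-cN^{1/20})$.*

### Below the transition

For $T\le(1-\epsilon)T_c$ we have $\kappa\ge\kappa_c(1-\epsilon)^{-3/2}$. Hence $\coth\kappa/\kappa\le1/3-3\eta$ for some $\eta\in(0,1/40)$ depending on $\epsilon$. We choose $m$ with $\nu\ge1/3-\eta$, so that it suffices to show $\xi^2+C^2/4\le1/3-2\eta$. There are three ranges of temperature:

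- For $T\le T_0$, this follows from Eq. (13) and $C\le1$.
- For $T\ge T_1$, with $T_1$ a large constant, it follows from Eq. (11) and $C\le h$.
- For $T_0\le T\le T_1$, the parameter $\kappa$ diverges with $N$, so Eq. (11) gives $\xi^2\to0$.

Conditions (19) hold with a fixed $c_1$ by Eqs. (9), (12) and (13), because $Nh^2\to\infty$. Equation (20) now proves the first statement. Both sides of Ineq. (17) are averages of bounded variables. By the Azuma–Hoeffding inequality, a number of rounds independent of $N$ therefore rejects all LHVMs at any prescribed confidence.

For $B_x=-1$, $B_z=\sqrt3$ and $J=6$, Eq. (21) gives $T_c\approx0.3456\,N^{1/3}$. Our bounds also apply at finite size. At $N=10^5$, the size plotted in Ref. [10], take $T=8$. Equation (9) gives $NC^2>275$, and Eq. (10) with $y=2$ gives $\langle Z^2\rangle<70$. Thus $\xi^2+C^2/4<0.26<5/16$, and four settings already violate Ineq. (16).

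### Above the transition

Let now $T\ge(1+\epsilon)T_c$. Then $g,h=O(N^{-1/3})$, $\kappa$ is bounded, and $\kappa\coth\kappa-\kappa^2/3$ exceeds a positive constant. All estimates below are uniform in $T$ and in the measurements, and $c$ denotes a positive constant that may change from line to line. We set $\Lambda=N^{1/40}$. For a real or complex path we write $\operatorname{Var}W=\int_0^1W^2-(\int_0^1W)^2$.

The plan is to turn Eq. (4) into a hidden variable model with signed weights, and then to show that the negative weights are negligible. We first separate the endpoint $w=W_1$ from the rest of the path:

$$W=wf+b,\qquad f(\tau)=\frac12+\frac{\sinh\kappa(2\tau-1)}{2\sinh\kappa}.$$

The function $f$ satisfies $\ddot f=4\kappa^2(f-\frac12)$ and $\int\dot f^2=\kappa\coth\kappa-4\kappa^2\operatorname{Var}f$. The Cameron–Martin formula therefore gives, for any bounded functional $\Phi$,

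$$\mathbb E\,\Phi(W)=\mathbb E_b\int\frac{dw}{\sqrt{2\pi}}\,e^{-\frac{w^2}2\kappa\coth\kappa+2\kappa^2(\operatorname{Var}W-\operatorname{Var}b)}\,\Phi(W), \tag{22}$$

where $b$ is a standard Brownian bridge.

We keep only the paths with $|w|\le\Lambda$ and $\|b\|_\infty\le\Lambda$. The others have $\|W\|_\infty>\Lambda/2$, so by Eq. (5) they contribute at most $2^Ne^{Nh^2/2}e^{-c\Lambda^2}$ to Eq. (4) in trace norm.

For the retained $b$ and all complex $|w|\le2\Lambda$, we show in Appendix A that

$$U=e^{\mu}\,\mathcal R_b\big[\cos\psi\,(1+h\sigma_x)+i\sin\psi\,\sigma_z+d_x\sigma_x+d_y\sigma_y\big]\mathcal R_b^\dagger . \tag{23}$$

Here $\mathcal R_b$ is a rotation that depends only on $b$. The quantities $\mu$, $\psi$ and $d=(d_x,d_y)$ are analytic in $w$ and real for real $w$. They obey

$$\Delta:=N\mu-\frac{Nh^2}2+2\kappa^2\operatorname{Var}W=o(1),\quad\psi=\sqrt g\,w+O(N^{-5/6}\Lambda),\quad|d|=O(N^{-2/3}\Lambda^2). \tag{24}$$

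The paths with $\|W\|_\infty\le1$ and $|W_1|\le N^{-1/2}$ have probability at least $cN^{-1/2}$. On them, $N\psi^2=o(1)$ and $\operatorname{tr}U=2e^\mu\cos\psi$. By Eq. (7),

$$\mathcal Z\ge cN^{-1/2}\,2^Ne^{Nh^2/2}. \tag{25}$$

In Appendix B we construct a hidden variable $\lambda$ for a single spin. It carries a real vector $\boldsymbol\ell=(\ell^x,\ell^y,\ell^z)$, and we write $\ell^\perp=(\ell^x,\ell^y)$. Its law does not depend on the measurement. For every POVM $\{M_a\}$ there are response probabilities $r(a|\lambda)$ such that, for all complex $e_0$ and $\mathbf e$,

$$\operatorname{tr}\big[M_a\big(e_0(1+h\sigma_x)+\mathbf e\cdot\boldsymbol\sigma\big)\big]=2\,\mathbb E\big[r(a|\lambda)(e_0+\mathbf e\cdot\boldsymbol\ell)\big]. \tag{26}$$

We give the observers independent copies $\lambda_j$. Observer $j$ uses the response $r_j$ associated with the rotated POVM $\mathcal R_b^\dagger M_a\mathcal R_b$. By Eqs. (22), (23) and (26), the retained paths contribute to $P(\mathbf a|\mathbf x)$ the amount

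$$\frac{2^Ne^{Nh^2/2}}{\sqrt{2\pi}\,\mathcal Z}\,\mathbb E_b\Big[\mathbf 1_{\|b\|_\infty\le\Lambda}\,e^{-2\kappa^2\operatorname{Var}b}\ \mathbb E_{\boldsymbol\lambda}\Big(G_b(\boldsymbol\lambda)\prod_jr_j(a_j|x_j,\lambda_j)\Big)\Big], \tag{27}$$

where

$$G_b=\int_{-\Lambda}^{\Lambda}e^{-\frac{w^2}2\kappa\coth\kappa+i\sqrt gz_0w+\Delta}\,\Pi\,dw,\qquad\Pi=\prod_j\big(\cos\psi+i\ell_j^z\sin\psi+d\cdot\ell_j^\perp\big).$$

Since $P$ is real, we may take real parts. Equation (27) is then an unnormalized LHVM, except that $\operatorname{Re}G_b$ can be negative.

Let $L=\sum_j\ell_j^z$ and $Q=\sum_j[(\ell_j^z)^2-1]$. In Appendix C we define a typical set of $\boldsymbol\lambda$, whose complement has probability at most $e^{-N^{1/6}}$. On this set, uniformly in $|w|\le2\Lambda$,

$$\Pi=\exp\Big(i\sqrt g\,Lw+\frac{gQ}2w^2+o(1)\Big),\qquad gQ=\frac{\kappa^2}3+o(1). \tag{28}$$

We also show there that $\mathbb E_{\boldsymbol\lambda}|\Pi|^2\le e^{O(\Lambda^2)}$ for real $w$. By the Cauchy–Schwarz inequality, atypical $\boldsymbol\lambda$ contribute at most $\exp(O(\Lambda^2)-N^{1/6}/2)$ to $\mathbb E_{\boldsymbol\lambda}|G_b|$.

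For typical $\boldsymbol\lambda$ we have

$$G_b=\int_{-\Lambda}^\Lambda e^{-\alpha w^2/2+iyw+o(1)}\,dw,\qquad\alpha=\kappa\coth\kappa-gQ,\quad y=\sqrt g\,(L+z_0).$$

The integrand is analytic. The assumption on $T$ ensures that $\alpha$ is bounded below by a positive constant, and this is where $\kappa_c$ enters.

We shift the contour to $\operatorname{Im}w=v$, where $v$ is the point of $[-\Lambda/2,\Lambda/2]$ closest to $y/\alpha$. For $w=u+iv'$ with $v'$ between $0$ and $v$, the integrand has modulus at most $2e^{-\alpha(u^2+v'^2)/2}$. The two vertical segments thus contribute $O(\Lambda e^{-\alpha\Lambda^2/2})$. For the horizontal segment there are two cases:

- If $|y|/\alpha>\Lambda/2$, it contributes $O(e^{-\alpha\Lambda^2/8})$.
- Otherwise, the integrand on it is $e^{-y^2/2\alpha}\,e^{-\alpha u^2/2}\,e^{o(1)}$, which has positive real part.

In both cases $\operatorname{Re}G_b\ge-e^{-c\Lambda^2}$.

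For each $b$, we replace $\operatorname{Re}G_b$ by its positive part. The inner average in Eq. (27) becomes a nonnegative multiple of a local correlation. It changes by at most $e^{-c\Lambda^2}$ in $\ell^1$ norm, for every $\mathbf x$. Such multiples form a closed convex cone, so this approximation survives the average over $b$.

By Eq. (25), the prefactor in Eq. (27) is $O(\sqrt N)$. Including the discarded paths, $P$ is therefore within $O(\sqrt N)\,e^{-c\Lambda^2}$ of an element of the cone. Normalizing that element at most doubles the error. Since $\Lambda^2=N^{1/20}$, the second statement follows. ∎

Entanglement outlasts this transition. Separable states satisfy $\xi^2\ge1$ [22], while Eq. (11) gives $\xi^2<1$ for large $N$ as long as $\kappa\tanh\kappa$ stays above a constant larger than $1$. The state is therefore still spin squeezed at $1.84\,T_c$.

## 6 Conclusions

We have found the temperature at which Bell correlations cease to be observable in the model of Fadel and Tura. It grows as $N^{1/3}$, with the constant given in Eq. (21). Across it, the number of rounds needed for a Bell test jumps from a constant to at least $\exp(cN^{1/20})$. Just above it, the thermal state is spin squeezed, yet no test of polynomial length distinguishes it from an LHVM.

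Our upper bound is asymptotic, and the exponent $1/20$ is not optimized. It does not assert exact locality. If arbitrarily small violations are counted, the threshold lies between $(1-o(1))T_c$ and the separability bound of order $N$ [15], and we leave its value open.

The growth of $T_c$ relies on $J$ being independent of $N$, as in Ref. [10]. It would be interesting to extend the construction to couplings of order $1/N$ and to interactions that decay with distance.

## Appendix

### A. Expansion of the propagator

We derive Eqs. (23) and (24). Since $\int f=1/2$, we have

$$\sqrt g\,(2W-W_1)=\varphi+2\sqrt g\int b,\qquad\varphi=2\sqrt g\Big(W-\int W\Big).$$

The constant term is removed by the rotation $\mathcal R_b=\exp(-i\sqrt g\,\sigma_z\int b)$. The path $\varphi$ has zero mean and is $O(N^{-1/6}\Lambda)$. The Dyson series of $V[\varphi]$ gives

$$V_{12},\,V_{21}=h\int e^{\mp i\varphi}+O(h^3)=h+O(N^{-2/3}\Lambda^2),$$

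$$\log V_{11},\,\log V_{22}=h^2\iint_{\tau>\tau'}e^{\mp i(\varphi_\tau-\varphi_{\tau'})}+O(h^4).$$

Write the two logarithms as $\mu\pm i\omega$. Using $\iint_{\tau>\tau'}(\varphi_\tau-\varphi_{\tau'})^2=4g\operatorname{Var}W$, we find

$$\mu=\frac{h^2}2-2gh^2\operatorname{Var}W+O(N^{-4/3}\Lambda^4),\qquad\omega=O(N^{-5/6}\Lambda).$$

This gives $\Delta=O(N^{-1/3}\Lambda^4)=o(1)$.

The diagonal entries of $\mathcal R_b^\dagger U\mathcal R_b$ are $e^{\mu\pm i\psi}$, with $\psi=\sqrt g\,w+\omega$. Its off-diagonal entries are those of $V[\varphi]$, and they differ from $e^\mu h\cos\psi$ by $O(N^{-2/3}\Lambda^2)$. This difference defines $d$. All these quantities are analytic in $w$. They are real for real $w$, because then $V_{22}=V_{11}^*$ and $V_{21}=V_{12}^*$.

### B. Hidden variable for one spin

Set $\theta=\max\{h,N^{-1/3}\}$ and $p=1/\log N$. For large $N$ we have $\theta\le1/4$. Any POVM can be written as

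$$M_a=q_a(1+\mathbf n_a\cdot\boldsymbol\sigma),\qquad q_a>0,\quad|\mathbf n_a|\le1,\quad\sum_aq_a=1,\quad\sum_aq_a\mathbf n_a=0.$$

Equation (26) is then equivalent to

$$\mathbb E[r(a|\lambda)]=q_a(1+hn_a^x),\qquad\mathbb E[r(a|\lambda)\,\boldsymbol\ell]=q_a\mathbf n_a. \tag{B1}$$

The hidden variable selects one of two branches. Each branch reproduces the first identity and the $z$ component of the second. The transverse components come from the second branch alone.

*First branch, with probability $1-p$.* Here $\ell^\perp=0$. Let $\Upsilon(t)$ be the trace of the positive part of

$$O_t=\tfrac12\big[\sigma_z-t(1+h\sigma_x)\big],$$

and let $t_0=(1-h^2)^{-1/2}$. The function $\Upsilon$ is convex. It equals $\frac12(\sqrt{1+h^2t^2}-t)$ for $|t|\le t_0$, and $(-t)_+$ otherwise. Hence there is a mean-zero variable $\ell^z\in[-t_0,t_0]$ with $\mathbb E(\ell^z-t)_+=\Upsilon(t)$ for all $t$. Its second moment is

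$$\mathbb E(\ell^z)^2=2\int_0^{t_0}\big(\sqrt{1+h^2t^2}-t\big)\,dt=\frac{\operatorname{artanh}h}{h}=1+\frac{h^2}3+O(h^4).$$

Draw $a$ with probability $q_a(1+hn_a^x)$, and set $Y=n_a^z/(1+hn_a^x)$. Then $\mathbb EY=0$, and

$$\mathbb E(Y-t)_+=\sum_a(\operatorname{tr}M_aO_t)_+\le\Upsilon(t).$$

The Blackwell–Strassen theorem [18] states that if two real variables have equal means and $\mathbb E(Y-t)_+\le\mathbb E(\ell^z-t)_+$ for all $t$, they can be coupled so that $\mathbb E[\ell^z|Y]=Y$. We draw $a$, and then draw $\ell^z$ from this coupling given $Y$. We define $r(a|\lambda)$ as the conditional probability of $a$ given $\ell^z$. It satisfies $\mathbb E[r]=q_a(1+hn_a^x)$ and $\mathbb E[r\ell^z]=q_an_a^z$.

*Second branch, with probability $p$.* Let $\gamma=1-4\theta^2\ge3/4$. Draw a uniform sign $s$ and put $\ell^z=s/\gamma$. The response

$$r_0(a|s)=q_a(1+hn_a^x+s\gamma n_a^z)$$

has the same two moments as above. Using $|n_a^z|\le1-|n_a^\perp|^2/2$ and $\theta|n_a^\perp|\le2\theta^2+|n_a^\perp|^2/8$, we obtain

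$$r_0(a|s)\ge q_a\big(2\theta^2+|n_a^\perp|^2/4\big). \tag{B2}$$

This margin lets us add the transverse components. Let $j_0$ be the smallest integer with $2^{-j_0}\le\theta$. Independently of $s$, draw $\zeta\in\mathbb R^2$ equal to each of the vectors $\pm2^j\hat x$, $\pm2^j\hat y$ ($0\le j\le j_0$) with probability $4^{-j}/16$, and to zero otherwise. Put $\ell^\perp=64\,\zeta/p$.

For each outcome $a$, let $j\in\{0,\dots,j_0\}$ be the largest index with $2^j|n_a^x|\le1$. Then $4^{-j}\le\theta^2+4(n_a^x)^2$. Define

$$\chi_a^x=\frac{2^j|n_a^x|}{4}\Big(\mathbf 1\big\{\zeta=\operatorname{sgn}(n_a^x)\,2^j\hat x\big\}-\frac{4^{-j}}{16}\Big).$$

Define $\chi_a^y$ in the same way, and let $\chi_a=\chi_a^x+\chi_a^y$. We have

$$\mathbb E\chi_a=0,\qquad\mathbb E[\zeta\chi_a]=\frac{n_a^\perp}{64},\qquad-\frac{\theta^2}{32}-\frac{|n_a^\perp|^2}{16}\le\chi_a\le\frac12 .$$

The response in this branch is

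$$r(a|\lambda)=\Big(1-\sum_{a'}q_{a'}\chi_{a'}\Big)r_0(a|s)+q_a\chi_a .$$

It sums to one over $a$, and it is nonnegative by Eq. (B2). Its average over $\zeta$ is $r_0$. Since $\sum_aq_an_a^\perp=0$, it also satisfies $\mathbb E[r\,\ell^\perp]=q_an_a^\perp/p$ within the branch. Mixing the two branches gives Eq. (B1).

For the mixture, $\mathbb E\ell^z=0$ and

$$(\ell^z)^2\le1+O(N^{-2/3}),\qquad\mathbb E(\ell^z)^2=1+\frac{h^2}3+O\!\Big(\frac{N^{-2/3}}{\log N}\Big). \tag{B3}$$

Together these imply $\mathbb E|(\ell^z)^2-1|=O(N^{-2/3})$. The vector $\ell^\perp$ has zero mean conditionally on $\ell^z$, and it vanishes unless $\ell^z=\pm1/\gamma$. It obeys

$$|\ell^\perp|=O(N^{1/3}\log N),\qquad\mathbb E|\ell^\perp|^2=O(\log^2N). \tag{B4}$$

### C. Typical hidden variables

Let $L_\pm$ be the sum of the $\ell_j^\perp$ over the sites with $\ell_j^z=\pm1/\gamma$. We call $\boldsymbol\lambda$ typical if

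$$|L|,\,|L_\pm|\le N^{3/5},\qquad|Q-\mathbb EQ|\le N^{3/10},\qquad\sum_j|\ell_j^\perp|^2\le N^{11/10}.$$

All of these are sums of independent terms, and $L$ and $L_\pm$ have zero mean. Bernstein's inequality, with Eqs. (B3) and (B4), bounds the three failure probabilities by

$$\exp(-cN^{1/5}/\log^2N),\qquad\exp(-cN^{4/15}),\qquad\exp(-cN^{2/5}),$$

respectively. Their sum is below $e^{-N^{1/6}}$ for large $N$.

For typical $\boldsymbol\lambda$, Eq. (B3) gives $gQ=\kappa^2/3+o(1)$. It also gives

$$\sum_j|(\ell_j^z)^2-1|=2\sum_j\big[(\ell_j^z)^2-1\big]_+-Q=O(N^{1/3}).$$

Put $E_j=\cos\psi+i\ell_j^z\sin\psi$, which is $1+o(1)$. The identity $\partial_\psi^2\log E_j=[(\ell_j^z)^2-1]/E_j^2$ shows that

$$\sum_j\log E_j=i\psi L+\frac{\psi^2}2Q+O(N^{-1/6}\Lambda^3).$$

By Eq. (24), replacing $\psi$ with $\sqrt g\,w$ costs $O(N^{-7/30}\Lambda+N^{-2/3}\Lambda^2)$.

On the sites where $\ell_j^\perp\neq0$, the factor $E_j$ takes only two values. Since $|d||\ell_j^\perp|=o(1)$,

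$$\sum_j\log\Big(1+\frac{d\cdot\ell_j^\perp}{E_j}\Big)=O\Big(|d|\,|L_+|+|d|\,|L_-|+|d|^2\sum_j|\ell_j^\perp|^2\Big)=O(N^{-1/60}).$$

All these errors vanish for $\Lambda=N^{1/40}$, which proves Eq. (28).

Finally, for real $w$ the quantities $\psi$ and $d$ are real, and

$$\mathbb E\big|\cos\psi+i\ell^z\sin\psi+d\cdot\ell^\perp\big|^2=1+\big[\mathbb E(\ell^z)^2-1\big]\sin^2\psi+\mathbb E(d\cdot\ell^\perp)^2=1+O(\Lambda^2/N).$$

Taking the $N$-th power gives $\mathbb E_{\boldsymbol\lambda}|\Pi|^2\le e^{O(\Lambda^2)}$, as used in Sec. 5.
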